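\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scA}{\mathcal A}
\newcommand{\scB}{\mathcal B}
\newcommand{\scD}{\mathcal D}
\newcommand{\scH}{\mathcal H}
\newcommand{\scK}{\mathcal K}
\newcommand{\scL}{\mathcal L}
\newcommand{\scP}{\mathcal P}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip{\it Proof.\/} }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Categorical Models of $V$-fold Loop Spaces}

\bigskip
In what follows $G$ is a finite group and $V$ is a nonzero finite dimensional
real representation of $G$ with an invariant inner product. Spaces are
compactly generated and weak Hausdorff. A {\it $G$-operad\/} is an operad
$\scA$ in $G$-spaces, simplicial $G$-sets or small $G$-categories, with
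$\scA(0)=*$. Thus $G\times\Sigma_k$ acts on $\scA(k)$, and we call $\scA$
{\it $\Sigma$-free\/} if each $\Sigma_k$ acts freely. Posets are regarded as
categories. The nerve of a category $C$ is written $NC$, and homotopical
statements about $C$ refer to its classifying space $|C|$.

\head{Definition.} A point of the {\it little disks operad\/} $\scD_V(k)$ is
a $k$-tuple of maps $d_i(y)=x_i+r_iy$, where $x_i\in V$ and
$$r_i>0,\qquad |x_i|+r_i\le 1,\qquad r_i+r_j\le|x_j-x_i|\quad(i\ne j).$$
The group $G$ acts on the centers $x_i$, and the operad structure is
composition of maps. A map of $G$-operads $\scA\to\scA'$ is an
{\it equivalence\/} if $\scA(k)^\Gamma\to\scA'(k)^\Gamma$ is a weak homotopy
equivalence for all $k$ and all subgroups $\Gamma\le G\times\Sigma_k$. An
{\it $E_V$ operad\/} is a $G$-operad joined to $\scD_V$ by a zigzag of
equivalences.

\head{Definition.} Algebras over a $G$-operad carry a $G$-action for which
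the structure maps are equivariant. A map of algebras is a {\it weak
equivalence\/} if it is a weak homotopy equivalence on $H$-fixed points for
all $H\le G$. A functor preserving weak equivalences is an {\it equivalence of
homotopy theories\/} if there is such a functor in the other direction, with
both composites joined to the identity by zigzags of natural weak
equivalences. It then induces an equivalence of homotopy categories, and of
the underlying $\infty$-categories.

\bigskip
The operad $\scD_V$ acts on every $V$-fold loop space $\Omega^VY$. The problem
considered here is to find the algebraic structure on a category which
corresponds to this action. It has two parts. One must construct a
combinatorial $E_V$ operad, and one must show that its algebras in categories
account for all $\scD_V$-spaces. Both parts are understood at two extremes.
\begin{enumerate}
\item Suppose $G$ is trivial and $V=\mathbb R^n$. Then Berger's complete
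graphs operad \cite{Be} and the $n$-fold monoidal operad of Balteanu,
Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} are $E_n$ operads of finite
posets. Fiedorowicz, Stelzer and Vogt \cite{FSV1,FSV2} showed that their
algebras model all $n$-fold loop spaces. The case $n=\infty$ goes back to
Thomason \cite{T2}.
\item Suppose $V$ is replaced by a complete $G$-universe. Then the structure
is that of a genuine permutative $G$-category, due to Guillou and May
\cite{GM}, and Lenz \cite{Le} proved the analogue of Thomason's theorem.
Rubin \cite{R} constructed categorical models of all $N_\infty$ operads
(see also \cite{CC}). In these cases every fixed point set of the operad is
empty or contractible, so that only its isotropy groups need to be controlled.
\end{enumerate}

Neither approach reaches a general finite dimensional $V$. The fixed point
sets of $\scD_V$ are equivariant configuration spaces, and are rarely
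contractible. The operads in (1) are built from a complete flag in
$\mathbb R^n$, and $V$ has an invariant flag only if it is a sum of lines.
Recent work on $\scD_V$, such as \cite{BCH} and \cite{Sz}, proceeds through
topological or chain level models. I know of no earlier finite poset model
even for a rotation of the plane of order three, and of no analogue of
Thomason's theorem for a nontrivial finite dimensional representation.

I will solve both parts of the problem for all $G$ and $V$. Theorem 1 gives an
explicit $E_V$ operad of finite posets. Theorem 2 gives a second model,
described purely in terms of partial orders, for a class of representations
which includes all representations of $p$-groups. Theorem 3 compares
categorical and simplicial algebras over any $\Sigma$-free $G$-operad of
categories. Theorem 4 concludes that every $V$-fold loop space comes from a
category.

The starting point is an idea of Fiedorowicz \cite{F}. Let $P$ be a poset with
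an order preserving involution $a\mapsto\overline a$. Let $RP(k)$ be the poset
of {\it labellings\/} of the complete graph on $\{1,\dots,k\}$, that is,
functions $\lambda(i,j)\in P$, defined for $i\ne j$, with
$\lambda(j,i)=\overline{\lambda(i,j)}$. They are ordered edge by edge. In the
composite $\lambda(\mu_1,\dots,\mu_k)$, an edge inside the $i$-th block takes
its label from $\mu_i$, and an edge from the $i$-th block to the $j$-th has the
label $\lambda(i,j)$. This makes $RP$ an operad, naturally in $P$
\cite[Theorem 1]{F}. Fiedorowicz takes as labels the hemispheres of a sphere,
and uses Berger's cellular decompositions to identify $E_n$ suboperads.

We shall take convex cones as labels. The resulting cells will be convex, and
so will their fixed point sets. The following form of Berger's argument then
applies.

\head{Lemma 1.} Let a finite group $\Lambda$ act on a finite poset $K$, and by
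affine maps on a convex subset $Y$ of a Euclidean space. Let
$\lambda\mapsto C_\lambda$ be an equivariant, order preserving map from $K$ to
the nonempty convex open subsets of $Y$, and put $X=\bigcup C_\lambda$. Assume
that for each $x\in X$ there is a least $\lambda$ with $x\in C_\lambda$. Then
the projections
$$|K|\longleftarrow\hocolim_{\lambda\in K}C_\lambda\longrightarrow X$$
are weak homotopy equivalences on $\Gamma$-fixed points for all
$\Gamma\le\Lambda$.

\pf The middle term is the realization of the simplicial space
$q\mapsto\coprod_{\lambda_0\le\dots\le\lambda_q}C_{\lambda_0}$. Its
$\Gamma$-fixed set is therefore
$\hocolim_{\lambda\in K^\Gamma}C_\lambda^\Gamma$. For $\lambda\in K^\Gamma$ the
set $C_\lambda^\Gamma$ is convex, and it is nonempty because it contains the
barycenter of any orbit in $C_\lambda$. This deals with the left hand map.

For the other map we use \cite[Theorem A.3.1]{Lu}: a space is weakly
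equivalent to the homotopy colimit of a diagram of open subsets, provided that
for every point the indices of the sets containing it form a weakly
contractible category. If $x\in X^\Gamma$, then the least $\lambda$ with
$x\in C_\lambda$ is fixed by $\Gamma$. So the poset
$\{\lambda\in K^\Gamma: x\in C_\lambda^\Gamma\}$ has a least element.\done

\head{Definition.} Let $W$ be a finite dimensional orthogonal representation
of $G$. A {\it cone system\/} in $W$ is a finite set $P$ of nonempty open
convex cones in $W-\{0\}$, which is closed under the action of $G$, under the
involution $a\mapsto-a$, and under nonempty intersections. We order $P$ by
inclusion. The union $O$ of the cones is the {\it support\/} of $P$.

A labelling $\lambda\in RP(k)$ is {\it realizable\/} if there are
$x_1,\dots,x_k\in W$ with
$$x_j-x_i\in\lambda(i,j)\qquad\text{for all }i\ne j.$$
We write $\scK_P(k)$ for the finite poset of realizable labellings.

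\head{Definition.} Let $V\subset W$ be a subrepresentation. We say that $O$
{\it shrinks to\/} $V$ if $V-\{0\}\subset O$ and there is a path of
$G$-equivariant linear maps $h_t:W\to W$, $0\le t\le1$, such that
$$h_0=\mathrm{id},\qquad h_1(W)=V,\qquad h_t|_V=\mathrm{id},\qquad
h_t(O)\subset O.$$

\head{Example.} Such a system exists for every $V$. Take $W=V$, and choose a
finite spanning set $\Phi\subset V-\{0\}$ stable under $G$ and $-1$. Let $P$
consist of the nonempty intersections of one or more of the half spaces
$\{v:\langle v,\phi\rangle>0\}$, $\phi\in\Phi$. The support is $V-\{0\}$, and
we may take $h_t=\mathrm{id}$. The freedom to choose $W\ne V$ will be needed
for Theorem 2.

\head{Theorem 1.} (i) For any cone system $P$, the posets $\scK_P(k)$ form a
$\Sigma$-free $G$-suboperad of $RP$.\newline
(ii) If the support of $P$ shrinks to $V$, then $\scK_P$ is an $E_V$ operad.
In particular every $V$ has an $E_V$ operad of finite posets.

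\pf For $\lambda\in RP(k)$ let $C_\lambda\subset\scD_W(1)^k$ consist of the
tuples $(d_1,\dots,d_k)$ such that
$$d_j(y')-d_i(y)\in\lambda(i,j)\qquad
\text{for all $i\ne j$ and all }|y|,|y'|\le1.\eqno(1)$$
This says that the closed ball of radius $r_i+r_j$ about $x_j-x_i$ lies in
$\lambda(i,j)$. Hence $C_\lambda$ is open in the convex set $\scD_W(1)^k$. It
is convex, because for fixed $y,y'$ the left side of (1) is linear in the
centers and radii. It lies in $\scD_W(k)$, because no cone contains $0$. The
assignment $\lambda\mapsto C_\lambda$ preserves order and commutes with
$G\times\Sigma_k$. Finally, $C_\lambda$ is nonempty exactly when $\lambda$ is
realizable: scale a realization into the open unit ball and choose small radii.

We claim that composition in $\scD_W$ carries
$$C_\lambda\times C_{\mu_1}\times\dots\times C_{\mu_k}\quad\text{into}\quad
C_{\lambda(\mu_1,\dots,\mu_k)}.\eqno(2)$$
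For two disks in the $i$-th block, composition multiplies the differences in
(1) by $r_i>0$, which preserves each cone. Two disks in different blocks $i,j$
end up inside the $i$-th and $j$-th outer disks, so their differences lie in
$\lambda(i,j)$. This proves (2), and shows that $\scK_P$ is a suboperad. A
permutation which fixes a realizable $\lambda$ fixes a point of the convex set
$C_\lambda$. The centers of that point are distinct, so the permutation is
trivial. This proves (i).

By (2) the unions $\scD_P(k)=\bigcup_\lambda C_\lambda$ form a suboperad of
$\scD_W$. Also the pairs $(\lambda,d)$ with $d\in C_\lambda$ form a suboperad
of $\scK_P\times\scD_P$. It is an operad of topological posets, where
$(\lambda,d)\le(\mu,d)$ if $\lambda\le\mu$. Its classifying spaces
$\scH(k)=\hocolim_{\lambda\in\scK_P(k)}C_\lambda$ thus form a $G$-operad.
Regard $\scD_V$ as the suboperad of $\scD_W$ in which all centers lie in $V$.
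We obtain maps of $G$-operads
$$|\scK_P|\longleftarrow\scH\longrightarrow\scD_P
\longleftarrow\scD_P\cap\scD_V\longrightarrow\scD_V.\eqno(3)$$
Given $d\in\scD_P(k)$, label the edge $(i,j)$ by the intersection of all the
cones of $P$ which contain the closed ball of radius $r_i+r_j$ about
$x_j-x_i$. This is the least $\lambda$ with $d\in C_\lambda$. By Lemma 1 the
first two maps in (3) are equivalences.

For the other two, let $O$ be the support, and let $F_O(k)$ be the space of
$x\in W^k$ with $x_j-x_i\in O$ for all $i\ne j$. Its intersection with $V^k$
is the configuration space $F(V,k)$. Applying $h_t$ to every $x_i$ gives an
equivariant deformation retraction of $F_O(k)$ onto $F(V,k)$. It is therefore
enough to show that, for $k\ge1$, the three maps
$$\scD_P(k)\to F_O(k),\qquad(\scD_P\cap\scD_V)(k)\to F(V,k),\qquad
\scD_V(k)\to F(V,k)$$
which record the centers are equivariant homotopy equivalences.

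In each case let $F$ be the target, and let $F'\subset F$ be the set where all
$|x_i|<1$. The homotopy $x/(1+t\max|x_i|)$ shows that $F'\subset F$ is an
equivariant homotopy equivalence. Put
$\rho(w)=\max_{a\in P}\operatorname{dist}(w,W-a)$. This function is
continuous, positive on $O$, and invariant under $G$ and $-1$. The set
$\scD_P(k)$ is defined in $\scD_W(1)^k$ by the inequalities
$r_i+r_j<\rho(x_j-x_i)$. Each of the three maps lands in $F'$ and has an
equivariant section over $F'$: take all radii equal to one third of the least
of the numbers $1-|x_i|$ and $\rho(x_j-x_i)$. The fibers are convex, so linear
interpolation of the radii deforms the source equivariantly onto this
section.\done

\head{Remark.} Realizability is a form of acyclicity. By the separation
theorem for convex sets, $\lambda$ fails to be realizable exactly when there
are vectors $f(i,j)=-f(j,i)$, not all zero, with $f(i,j)$ in the closed dual
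cone of $\lambda(i,j)$ and $\sum_jf(i,j)=0$ at each vertex $i$. When
$W=\mathbb R$ a labelling is an orientation of the complete graph, and such a
flow exists exactly when there is a directed cycle.

\bigskip
The definition of $\scK_P$ involves linear inequalities in arbitrarily many
variables. Berger's operad has the stronger property that membership can be
tested on triangles. In the language of \cite{F} it is {\it $3$-cogenerated\/}:
it is recovered from its part in arities $\le3$ by the right adjoint to
truncation. Such an operad of finite posets is determined by a finite amount
of data. I next construct $E_V$ operads with this property.

\head{Definition.} A {\it palette\/} consists of a finite $G$-set $J$ of
{\it colors\/}, a free involution $c\mapsto\overline c$ of $J$ commuting with
$G$, and a family of nonempty subsets of $J$, called {\it quorums\/}, which is
stable under $G$ and the involution. An element of $\scL_J(k)$ is a family
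$(<_c)_{c\in J}$ of strict partial orders on $\{1,\dots,k\}$ such that
\begin{description}
\item[{\rm (i)}] $<_{\overline c}$ is the opposite of $<_c$;
\item[{\rm (ii)}] for all $i\ne j$ the set $\{c:i<_cj\}$ contains a quorum.
\end{description}
We order $\scL_J(k)$ by reverse inclusion of relations. Composition is defined
one color at a time, by substituting partial orders for the points of a
partial order.

Let $W_J$ be the representation of functions $w:J\to\mathbb R$ with
$w(\overline c)=-w(c)$. Let $O_J\subset W_J$ be the set of functions which are
positive on some quorum.

\head{Lemma 2.} The operad $\scL_J$ is $\Sigma$-free and $3$-cogenerated. If
$O_J$ shrinks to $V$, then $\scL_J$ is an $E_V$ operad.

\pf Consider the subsets $S\subset J$ which contain a quorum and are disjoint
from $\overline S$. The cones $\{w:w|_S>0\}$ are distinct for distinct $S$,
and form a cone system $P$ with support $O_J$. A labelling is a family of such
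sets $S_{ij}$ with $S_{ji}=\overline{S_{ij}}$. It defines a relation
$\{(i,j):c\in S_{ij}\}$ for each color $c$. Then $\scL_J$ is the suboperad of
$RP$ where all these relations are transitive, and this is a condition on
triples of vertices.

One color from each pair $\{c,\overline c\}$ gives a system of coordinates on
$W_J$, and the inequalities for a realization can be solved separately in each
coordinate. So a labelling is realizable exactly when each of its relations is
acyclic. In particular $\scL_J\subset\scK_P$. Taking transitive closures
defines an equivariant, order preserving retraction
$\tau:\scK_P(k)\to\scL_J(k)$ with $\tau\lambda\le\lambda$. Hence the inclusion
is a homotopy equivalence on all fixed point posets, and Theorem 1
applies.\done

\bigskip
The condition of acyclicity in each color is borrowed from the extended
complete graphs operad of \cite{BFV}. The shrinking in the next proof is an
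instance of the classical fact that averaging neighbors in a cyclic sequence
creates no new sign changes (cf.\ \cite{MSW}).

\head{Theorem 2.} (i) Suppose $V$ is a direct sum of lines and planes which
are permuted by $G$. Then there is a palette $J$ for which $\scL_J$ is an
$E_V$ operad.\newline
(ii) If $G$ is supersolvable, for instance abelian or a $p$-group, then every
$V$ satisfies this hypothesis.

\pf (i) Write $V=\bigoplus V_e$. Isomorphic orthogonal representations are
equivariantly isometric, so we are free to change the invariant inner product,
and may assume the summands orthogonal. If $V_e$ is a line, let $J_e$ consist
of its two unit vectors, each of which is a quorum. If $V_e$ is a plane, let
$J_e$ be the vertex set of a regular $2m$-gon in its unit circle, $m\ge2$, and
let the quorums be the sets of $m-1$ consecutive vertices. Every finite
subgroup of $O(2)$ preserves such a polygon. So we can make these choices for
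one summand in each orbit and transport them by $G$.

Put $J=\coprod J_e$ and $\overline c=-c$. Embed $V$ in
$W_J=\bigoplus W_{J_e}$ by $v\mapsto\langle v,-\rangle$. A function lies in
$O_J$ when its restriction to some $J_e$ lies in $O_{J_e}$. It therefore
suffices to shrink each $O_{J_e}$ to $V_e$ by a path which is natural for
isometries of $J_e$, and to take the direct sum. For a line we have
$W_{J_e}=V_e$ and use the constant path.

For a plane, number the vertices cyclically and drop the index $e$. Then $W$
is the space of sequences $(w_a)_{a\in\mathbb Z}$ with $w_{a+m}=-w_a$. The
subspace $V$ is spanned by $\cos(\pi a/m)$ and $\sin(\pi a/m)$, and $O$ is the
union of the sets
$$O_a=\{w:\ w_{a+1},\dots,w_{a+m-1}>0\}.$$
An open half circle contains $m-1$ consecutive vertices, so
$V-\{0\}\subset O$.

Let $(Tw)_a=w_{a+1}$. We claim that $1+sT$ preserves $O$ for $s>0$. Let
$w\in O_a$ and $w'=w+sTw$. The entries $w'_{a+1},\dots,w'_{a+m-2}$ are
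positive. If $w_a\ge0$, then $w'_a>0$ and so $w'\in O_{a-1}$. If $w_a\le0$,
then $w_{a+m}\ge0$, whence $w'_{a+m-1}>0$ and $w'\in O_a$. This proves the
claim. By symmetry $1+sT^{-1}$ preserves $O$ too, and therefore so does
$$M_s=\frac{(1+sT)(1+sT^{-1})}{|1+se^{\pi i/m}|^2},\qquad 0\le s\le1.$$
This operator is symmetric and does not depend on the cyclic numbering. The
eigenvalues of $T$ are the roots of $\zeta^m=-1$, each occurring once, and
$V$ belongs to $\zeta=e^{\pm\pi i/m}$. For $s>0$ these are exactly the roots
which maximize $|1+s\zeta|$. Thus $M_0=\mathrm{id}$, every $M_s$ is the
identity on $V$, and for $s>0$ the eigenvalues of $M_s$ on $V^\perp$ lie in
$[0,1)$.

Put $h_{q+s}=M_1^qM_s$ for $q=0,1,2,\dots$ and $0\le s\le1$. This path
preserves $O$, and extends continuously to $[0,\infty]$, with $h_\infty$ the
orthogonal projection to $V$. If $w\in O_a$, then
$$\sum_{b=a}^{a+m-1}w_b\,\sin\frac{\pi(b-a)}m>0,$$
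so $w$ is not orthogonal to $V$. Hence
$h_\infty(O)\subset V-\{0\}\subset O$. After reparametrizing $[0,\infty]$ we
have the required path, and Lemma 2 applies.

(ii) We use induction on $|G|$, and may assume $V$ irreducible and faithful.
Let $A$ be a maximal abelian normal subgroup. It equals its centralizer $Z$.
Otherwise $Z/A$ would contain a nontrivial cyclic normal subgroup of the
supersolvable group $G/A$, whose preimage would be abelian and normal.

If $V|_A$ has several isotypic components, then $G$ permutes them
transitively. Decompose one of them under its stabilizer, by induction, and
transport this decomposition to the others. If there is only one, let $V_0$ be
an irreducible $A$-submodule. It has dimension $\le2$, and the complex
characters of $A$ occurring in $V$ are a faithful character $\chi$ and its
conjugate. The group $G$ permutes these, and an element fixing $\chi$
centralizes $A$. So $A$ has index at most two. It follows that $V=V_0$, or that
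$V=V_0\oplus gV_0$ with $g\notin A$. Either decomposition has the required
form.\done

\head{Examples.}
\begin{enumerate}
\item Let $G$ act on $V=\mathbb R^n$ by signed permutations of the
coordinates. An element of $\scL_J(k)$ is an $n$-tuple of partial orders on
$\{1,\dots,k\}$ such that any two points are comparable in at least one of
them. The group acts by permuting and reversing the orders.
\item Let $X$ be a finite $G$-set with at least two points, and let
$V\subset\mathbb R^X$ consist of the functions with sum zero. Take
$J=X\amalg\overline X$, with quorums $\{x,\overline y\}$ for $x\ne y$. Then
$O_J=\{w:\min w<0<\max w\}$. Let $h_t$ subtract from $w$ its mean multiplied
by $t$. Both $0$ and the mean lie strictly between $\min w$ and $\max w$, so
$h_t$ preserves $O_J$. By Lemma 2 we get an $E_V$ operad, with no hypothesis
on $G$. Its operations are the $X$-indexed families of partial orders which
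disagree about every pair of points.
\item For $G=X=\mathbb Z/3$ the last example is the rotation of the plane. The
three orders $1<2<3$, $2<3<1$, $3<1<2$ disagree about every pair. They form a
ternary operation fixed by the graph of an embedding $G\to\Sigma_3$. On an
algebra $A$ this operation gives the norm functor $A\to A^G$.
\end{enumerate}

\head{Remark.} The objects of the $n$-fold monoidal operad are generated by
binary products. This cannot be arranged once an element $g$ of odd order acts
nontrivially on $V$. Indeed let $\scP$ be any $E_V$ operad of categories with
$\scP(1)=*$. A nontrivial orbit of $\langle g\rangle$ in $V$, of size $k\ge3$,
gives a point of $\scD_V(k)$ fixed by $(g,\sigma)$ for some $k$-cycle $\sigma$.
So some object $p\in\scP(k)$ is fixed by $(g,\sigma)$.

Since $\Sigma_2$ acts freely on $\Ob\scP(2)$ and $g$ has odd order, we can
choose a $g$-invariant set of representatives for the $\Sigma_2$-orbits. Direct
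an edge from $i$ to $j$ when the restriction of $p$ to the inputs $(i,j)$ is a
representative. This orientation of the complete graph is $\sigma$-invariant,
so every vertex has as many incoming as outgoing edges. If $p$ were a composite
of binary products, its outermost product would split the vertices into two
nonempty blocks, with all edges between them pointing the same way. This is
impossible.

\bigskip
I now turn to the second part of the problem. For trivial $G$ the next result
is the theorem of \cite{FSV2}. As there and in \cite{T2}, the inverse functor
will be a Grothendieck construction. The indexing category used here is chosen
so that its fixed points can be computed directly.

\head{Theorem 3.} Let $\scP$ be a $\Sigma$-free $G$-operad of categories. The
nerve is an equivalence of homotopy theories from $\scP$-algebras in
$G$-categories to $N\scP$-algebras in simplicial $G$-sets. More precisely, there
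are functors $\Psi$ and $\Theta$, and natural weak equivalences of algebras
$$N\Psi X\stackrel{\eta}{\longleftarrow}\Theta X
\stackrel{\epsilon}{\longrightarrow}X,\qquad\qquad
\Psi NA\stackrel{e}{\longrightarrow}A.$$

\pf Write $\mathbb PC=\coprod_k\scP(k)\times_{\Sigma_k}C^k$ for the free
algebra on a category $C$. The nerve commutes with quotients by group actions
which are free on objects. Hence $N\mathbb PC$ is the free $N\scP$-algebra on
$NC$.

Let $X$ be an $N\scP$-algebra, let $S=\coprod_nX_n$ be its $G$-set of
simplices, and let
$$B=\coprod_k\Ob\scP(k)\times_{\Sigma_k}S^k$$
be the free algebra on $S$ over the operad of sets $\Ob\scP$. For $b\in B$
define the set $I_b$ of {\it inputs\/} to be the fiber over $b$ of the
projection from $\coprod_k(\Ob\scP(k)\times S^k\times\{1,\dots,k\})/\Sigma_k$.
By $\Sigma$-freeness any representative $(p;s_1,\dots,s_k)$ of $b$ identifies
$I_b$ with $\{1,\dots,k\}$. Each input $i$ carries a simplex $s_i$. We have
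bijections
$$g:I_b\to I_{gb},\qquad\qquad
I_{b_1}\amalg\dots\amalg I_{b_k}\to I_{p(b_1,\dots,b_k)},\eqno(4)$$
given on representatives by the identity and by the block inclusions. By the
operad axioms they are independent of the representatives, and the second is
compatible with the unit, composition, permutations and the action of $G$.

Let $[n]$ be the poset $0<1<\dots<n$, and put
$$D_b=\mathbb P\Bigl(\,\coprod_{i\in I_b}[\dim s_i]\Bigr).$$
This is an algebra over the underlying nonequivariant operad of $\scP$. The
simplices $s_i$ determine a map of nonequivariant algebras
$\epsilon_b:ND_b\to X$. Each $g\in G$, acting on $\scP$ and on inputs, gives an
isomorphism of categories $g:D_b\to D_{gb}$. It carries the action of $p$ to
that of $gp$, and $\epsilon_{gb}\,g=g\,\epsilon_b$.

Let $\scB$ be the category with object set $B$ in which a morphism $b\to b'$ is
a map of nonequivariant algebras $u:D_b\to D_{b'}$ with
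$\epsilon_{b'}\circ Nu=\epsilon_b$. The group $G$ acts on $\scB$, sending $u$
to $gug^{-1}$. Because $D_b$ and $ND_b$ are both free, we have the following
description.
\begin{description}
\item[$(*)$] A morphism $b\to b'$ amounts to a choice, for each $i\in I_b$, of
a simplex of $ND_{b'}$ lying over $s_i$.
\end{description}
By $(*)$ and (4), the object $p(b_1,\dots,b_k)$ is a coproduct of
$b_1,\dots,b_k$ in $\scB$. Write $\iota_j^p$ for the injections. Given
$\alpha:p\to p'$ in $\scP(k)$ and $u_j:b_j\to b'_j$, define
$\alpha(u_1,\dots,u_k)$ by
$$\alpha(u_1,\dots,u_k)\circ\iota_j^p=\iota_j^{p'}\circ u_j
\qquad(1\le j\le k).\eqno(5)$$
This makes $\scB$ a $\scP$-algebra in $G$-categories. Indeed the axioms hold on
objects by the definition of $B$. On morphisms they can be tested after
composing with the injections, where they reduce to the compatibilities of (4).

Let $\Psi X$ be the Grothendieck construction of the functor $b\mapsto D_b$ on
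$\scB$. Its objects are pairs $(b,d)$ with $d\in D_b$. A morphism
$(b,d)\to(b',d')$ is a pair $(u,f)$ with $u:b\to b'$ and $f:u(d)\to d'$. Let $G$
act on both entries, and let $\scP$ act by
\begin{align*}
p\bigl((b_j,d_j)_j\bigr)
 &=\bigl(\,p(b_1,\dots,b_k),\ p(\iota_1^pd_1,\dots,\iota_k^pd_k)\,\bigr),\\
\alpha\bigl((u_j,f_j)_j\bigr)
 &=\bigl(\,\alpha(u_1,\dots,u_k),\
   \alpha(\iota_1^{p'}f_1,\dots,\iota_k^{p'}f_k)\,\bigr).
\end{align*}
Since $\alpha(u_1,\dots,u_k)$ is a map of algebras, (5) gives
$$\alpha(u_1,\dots,u_k)\bigl(\pi(\iota_1^p\delta_1,\dots,\iota_k^p\delta_k)\bigr)
=\pi(\iota_1^{p'}u_1\delta_1,\dots,\iota_k^{p'}u_k\delta_k)\eqno(6)$$
for all $\pi\in N_n\scP(k)$ and $\delta_j\in N_nD_{b_j}$. The case $n=0$ shows
that the morphism just defined has the correct source. The case $n=1$ shows
that the action preserves composition of morphisms. The unit, associativity
and equivariance axioms follow from those in $\scB$ and in the $D_b$, since the
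injections are maps of algebras with the compatibilities of (4).

Let $\Theta X$ be the homotopy colimit of $b\mapsto ND_b$. An $n$-simplex is a
pair $(\beta,\delta)$, where
$$\beta=(b_0\xrightarrow{u_1}\cdots\xrightarrow{u_n}b_n)\in N_n\scB,\qquad
\delta=(d_0\to\dots\to d_n)\in N_nD_{b_0}.$$
The simplicial operators act on both entries, and the zeroth face also applies
$u_1$ to the second entry. Let $\pi=(p_0\to\dots\to p_n)\in N_n\scP(k)$ act by
$$\pi\bigl((\beta_j,\delta_j)_j\bigr)=\bigl(\,\pi(\beta_1,\dots,\beta_k),\
\pi(\iota_1^{p_0}\delta_1,\dots,\iota_k^{p_0}\delta_k)\,\bigr).$$
This commutes with the zeroth face by (6), and evidently with the other
operators. The algebra axioms hold as before. Define
\begin{align*}
\epsilon(\beta,\delta)&=\epsilon_{b_0}(\delta),\\
\eta(\beta,\delta)&=\bigl((b_0,d_0)\to(b_1,u_1d_1)\to\dots\to
(b_n,u_n\cdots u_1d_n)\bigr),
\end{align*}
where the $r$-th arrow consists of $u_r$ and the image of $d_{r-1}\to d_r$
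under $u_r\cdots u_1$. Both maps are simplicial and $G$-equivariant. The first
is a map of algebras because the $\epsilon_b$ are, and the injections lie over
$X$. The second is a map of algebras by repeated use of (6). A map $X\to X'$
changes the simplices $s_i$, but preserves the inputs and their dimensions, and
so identifies the corresponding algebras $D_b$. Thus the whole construction is
functorial.

Now fix $H\le G$. For $b\in B^H$ the group $H$ acts on $D_b$, and the morphisms
of $\scB^H$ are those which commute with these actions. Therefore $(\Psi X)^H$
is the Grothendieck construction of $b\mapsto D_b^H$ on $\scB^H$, and
$(\Theta X)^H$ is the homotopy colimit of the nerves of the same diagram.
Thomason's theorem \cite[Theorem 1.2]{T1} says that, for any diagram of small
categories, the map from the homotopy colimit of the nerves to the nerve of the
Grothendieck construction is a weak homotopy equivalence. In our case that map
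is $\eta^H$.

The map $\epsilon^H$ is the diagonal of the bisimplicial map
$$\coprod_{b_0\to\dots\to b_q\ \text{in}\ \scB^H}N_n(D_{b_0}^H)
\longrightarrow X_n^H,$$
whose target is constant in $q$. It suffices to show that, for fixed $n$, the
fiber over each $s\in X_n^H$ is a contractible simplicial set. Consider the
object $[1;s]$ of $\scB^H$. By $(*)$ the simplices of $ND_b$ over $s$ correspond
to the morphisms $[1;s]\to b$, naturally in $b$. For $b\in B^H$ this bijection
is $H$-equivariant, since $H$ fixes the generating simplex of $D_{[1;s]}$. So
the fiber is the nerve of the category of objects of $\scB^H$ under $[1;s]$.
That category has an initial object. Hence $\epsilon$ is a weak equivalence,
and it follows that $\Psi$ preserves weak equivalences.

Finally let $X=NA$. The nerve is fully faithful, so $\epsilon_b$ is the nerve of
a map of algebras $e_b:D_b\to A$. The formulas $e(b,d)=e_b(d)$ and
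$e(u,f)=e_{b'}(f)$ define a natural equivariant map of algebras
$e:\Psi NA\to A$. It satisfies $Ne\circ\eta=\epsilon$, so it is a weak
equivalence.\done

\head{Definition.} Fix one of the $E_V$ operads $\scP=\scK_P$ or $\scL_J$
constructed above. A {\it $V$-fold monoidal category\/} is a $\scP$-algebra in
small $G$-categories. Thus it is a $G$-category $A$ with a functor
$\Box_\lambda:A^k\to A$ for each $\lambda\in\scP(k)$, and a natural
transformation $\Box_\lambda\to\Box_\mu$ for each relation $\lambda\le\mu$.
These data respect transitivity, the unit, substitution, permutations and the
action of $G$.

\bigskip
We can now state the solution of the problem.

\head{Theorem 4.} Let $G$ be any finite group and $V$ any nonzero finite
dimensional real representation.\newline
(i) There is an equivalence of homotopy theories from $V$-fold monoidal
categories to $\scD_V$-spaces. It takes $A$ to a $\scD_V$-space which is
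naturally weakly equivalent to $|A|$ as a $G$-space.\newline
(ii) For every based $G$-space $Y$ there is a $V$-fold monoidal category $A$,
depending functorially on $Y$, which corresponds under (i) to $\Omega^VY$. In
particular $|A|$ is weakly $G$-equivalent to $\Omega^VY$.

\pf Theorem 3 takes us from $V$-fold monoidal categories to $N\scP$-algebras.
Realization and the singular complex preserve finite products and fixed points,
and the unit and counit of their adjunction are weak equivalences of algebras.
This takes us to $|\scP|$-spaces. It remains to pass along the chain (3),
preceded by $|\scL_J|\to|\scK_P|$ if $\scP=\scL_J$. We use May's change of
operads \cite{M}.

Let $\scA\to\scA'$ be one of the equivalences in this chain, and let
$\mathbb A$, $\mathbb A'$ be the free algebra monads on unbased $G$-spaces. The
operads are Hausdorff and $\Sigma$-free. For a $G$-space $Z$ and $H\le G$ we
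therefore have
$$\bigl(\scA(k)\times_{\Sigma_k}Z^k\bigr)^H\cong
\Bigl(\,\coprod_{\theta:H\to\Sigma_k}
\scA(k)^{\Gamma_\theta}\times(Z^k)^{\Gamma_\theta}\Bigr)\Big/\Sigma_k,$$
where $\Gamma_\theta$ is the graph of the homomorphism $\theta$, and the
quotient map is a principal covering. Hence $\mathbb AZ\to\mathbb A'Z$ is a weak
equivalence.

In arity one each operad in the chain is a point, $\scD_W(1)$ or $\scD_V(1)$.
The last two are cones with vertex at the unit, so the inclusion of the unit
is a $G$-cofibration. The degeneracies in the two sided bar constructions below
are then $G$-cofibrations, and realization preserves their levelwise weak
equivalences. For an $\scA$-space $X$ we obtain natural weak equivalences of
$\scA$-spaces
$$X\longleftarrow\mathrm{Bar}(\mathbb A,\mathbb A,X)\longrightarrow
\mathrm{Bar}(\mathbb A',\mathbb A,X).$$
If $X$ is an $\scA'$-space, then the left hand map factors through the right
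hand one and the natural map of $\scA'$-spaces
$\mathrm{Bar}(\mathbb A',\mathbb A,X)\to X$. The latter is thus a weak
equivalence too. So restriction and $\mathrm{Bar}(\mathbb A',\mathbb A,-)$ are
inverse equivalences of homotopy theories, and neither changes the underlying
weak $G$-homotopy type. This proves (i). For (ii), apply the inverse
equivalence to the $\scD_V$-space $\Omega^VY$.\done

\head{Remarks.} (i) The recognition principle of \cite[Theorem 1.14]{GM} gives
a converse to Theorem 4(ii). It says that if $V$ contains a trivial summand of
dimension two, then a space with an action of an $E_V$ operad has a group
completion of the form $\Omega^VY$. By Theorem 1 and Lemma 2 this applies to
the classifying space of any $V$-fold monoidal category.\newline
(ii) The proof of Theorem 3 does not use the convention $\scP(0)=*$. It applies
in particular to the categorical $N_\infty$ operads of \cite{R}. So for every
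indexing system, and not only the complete one, the categorical algebras model
all the corresponding $N_\infty$ algebras in simplicial $G$-sets.\newline
(iii) Our definition of a $V$-fold monoidal category has finitely many
operations in each arity. I do not claim that it reduces to a finite list of
generators and relations, as the definition in \cite{BFSV} does. I also do not
know whether every representation of every finite group has a $3$-cogenerated
model of finite posets.

\end{document}
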